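# Bistability beyond mean-field theory in the dissipative Dicke-Bose-Hubbard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that strongly repulsive lattice bosons in a single-mode cavity self-organize discontinuously and are bistable. We prove that both features survive all atomic and photonic fluctuations in an explicit, non-perturbative range. On the square lattice at unit filling, for every $U\ge 15J$, the ground state has a first-order transition at which the even-odd imbalance and the photon density jump. This range contains the whole Mott lobe and extends into the superfluid regime. For every photon-loss rate, we also give an explicit window of couplings in which the exact Lindblad evolution keeps weakly and strongly modulated states apart for a time at least proportional to the number of sites. Both results follow from an extensive energy barrier, obtained from a five-site operator inequality that can be checked by hand.

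## I. Introduction

Bosons in an optical lattice coupled to a cavity mode experience competing on-site and global interactions. Experiments show homogeneous and checkerboard phases, with hysteresis and metastability between them [1,2]. A discontinuous transition at strong repulsion has been found in static mean-field theory [3,4], dynamical mean-field theory [5] and quantum Monte Carlo (QMC) simulations [6]. Recent QMC work resolves a broad coexistence region of the superfluid and the density wave [7]. Metastability has also been studied for hard-core bosons in one dimension [8].

Wu, Ray and Kroha [9] analyzed the dynamics with a classical cavity field and cluster mean-field theory for the atoms. They found a discontinuous Dicke transition for $J/U\lesssim0.105$, switching between the coexisting phases, and bistability in the presence of photon loss. They left open whether non-condensed fluctuations of photons and atoms lift the discontinuity.

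General results on cavity systems do not decide this question. In equilibrium the photon can be eliminated exactly, but the order of the transition then depends on the unknown equation of state of the interacting matter [10,11]. Exactness of mean-field dynamics has been proved for emitters that interact only through the cavity [12]. For interacting atoms, fluctuations change the steady state qualitatively [13]. They can even produce a different kind of bistability, which has been studied with rate equations at weak tunneling and with simulations of small systems [14].

In the present paper we treat the full quantum model, with no factorization and no expansion in $J/U$. We prove a first-order transition (Theorem 1) and bistability of the exact dissipative dynamics (Theorem 2) for $U/J\ge15$ on the square lattice and $U/J\ge28.5$ on the cubic lattice. For comparison, QMC places the tips of the Mott lobes at $U/J\approx16.74$ and $29.34$ [15,16]. These two numbers are not used in the proofs. We know of no earlier proof of either result in a range that includes the lobe tip.

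The tools are borrowed: Anderson's cluster bound [17], Barta's local-energy inequality [18], the commuting-gate trial states of Anshu, Gosset and Morenz [19], and the Davis-Kahan estimate [20]. That energy barriers cause quantum metastability is the theme of Refs. [21,22]. Our contribution is the explicit barrier for soft-core bosons and its consequences for the cavity system.

The paper is organized as follows. Section II introduces the model, derives the barrier and proves the zero-temperature transition. Section III states the dynamical result and treats the unitary evolution. Section IV adds photon loss, and Sec. V concludes.

## II. The Dicke-Bose-Hubbard model

### A. The model and method

We consider a periodic hypercubic lattice of even side length, with $L$ sites and coordination number $z\ge4$. Let $N=\sum_r n_r$ be the atom number, $D=N_{\rm e}-N_{\rm o}$ the difference between even and odd sites, and $\hat\Delta=D/L$. With $\bar J=zJ/4$, the Hamiltonian is

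$$
H=\delta\,a^\dagger a+H_{\rm b}-\frac{\lambda}{\sqrt L}(a+a^\dagger)D,\tag{1}
$$

$$
H_{\rm b}=-J\sum_{\langle r,r'\rangle}(b_r^\dagger b_{r'}+{\rm h.c.})+\frac U2\sum_r(n_r-1)^2+1.9\,\bar J\,(N-L),
$$

where $\delta,U,J>0$. Photon loss at rate $\kappa\ge0$ is described by

$$
\dot\rho=-i[H,\rho]+\kappa\left(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\right).\tag{2}
$$

Up to a constant and a multiple of the conserved $N$, this is the model of Ref. [9]. Our choice of chemical potential is a convenience and affects none of the observables below. We work in the invariant subspace $N\le3L$, with no further restriction on site occupations. We consider two parameter ranges:

$$
\text{(A)}\quad z=4,\ \ U\ge15J;\qquad\qquad\text{(B)}\quad z\ge4,\ \ U\ge19\bar J .
$$

Throughout, $L$ is large and $C$ denotes constants independent of $L$ and of time.

We use the usual loss-renormalized coupling [23],

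$$
g=\lambda^2/\tilde\delta,\qquad\tilde\delta=\delta+\kappa^2/4\delta .
$$

Define $x=(a+a^\dagger)/\sqrt{2L}$ and $p=(a-a^\dagger)/(i\sqrt{2L})$, so that $[x,p]=i/L$, and set

$$
\pi=p-\frac{\kappa}{2\delta}x,\qquad y=x-\frac{\sqrt2\lambda}{\tilde\delta}\hat\Delta .
$$

The central object is the operator

$$
w=\frac\delta2\pi^2+\frac{\tilde\delta}2y^2+F,\qquad F=\frac{H_{\rm b}}L-g\hat\Delta^2 .\tag{3}
$$

Expanding the squares gives

$$
\frac HL=w+\frac\kappa4\{x,\pi\}-\frac\delta{2L}.\tag{4}
$$

Thus $w$ is essentially the energy per site when $\kappa=0$, and $w\ge F$ for all $\kappa$. We will bound $F$ from below at $|\hat\Delta|\approx1/2$ and exhibit states of lower energy on both sides.

### B. Energy barrier

**Proposition 1.** *For $U\ge15\bar J$,*

$$
\frac{H_{\rm b}}L\ge\ell(\pm\hat\Delta),\qquad\ell(\Delta)=\left(\frac U2+0.34\,\bar J\right)\Delta-2.485\,\bar J .\tag{5}
$$

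*Proof.* Consider a star made of a center with occupation $m$ and four leaves with occupations $n_1,\dots,n_4$. Let

$$
h_\star=\varepsilon-\sum_{j=1}^4(b_0^\dagger b_j+{\rm h.c.}),\qquad\varepsilon=A_m+\sum_{j=1}^4\left[1.875\,n_j(n_j-1)+0.56\,n_j\right],
$$

where $A_m=7.5(m-1)(m-2)+1.56\,m$. We claim that

$$
h_\star\ge-1.17 .\tag{6}
$$

Assume this for the moment. Center a star on each even site, average over all choices of four of its $z$ neighbors, and sum over the $L/2$ even sites. Each bond receives weight $4/z$, and each odd site receives weight 4. For $\bar J=1$ and $U=15$ the sum equals $H_{\rm b}+1.9L-7.84D$, and by (6) it is at least $-0.585L$. This is (5) with the upper sign.

For larger $U$, add $(U-15\bar J)/2$ times

$$
\sum_r(n_r-1)^2-D=\sum_{\rm even}(n_r-1)(n_r-2)+\sum_{\rm odd}n_r(n_r-1)\ge0 .
$$

A translation by one site gives the lower sign.

It remains to prove (6). Label Fock states by $c=(m;n_1n_2n_3n_4)$. A hop from the center to a leaf holding $n$ atoms takes $c$ to a state $c'$, with matrix element of modulus $\sqrt{m(n+1)}$. For any weight $k>0$,

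$$
2\sqrt{m(n+1)}\,|\psi_c\psi_{c'}|\le mk\,|\psi_c|^2+\frac{n+1}k\,|\psi_{c'}|^2 .
$$

Choose one weight for each such pair. Then $\langle\psi|h_\star|\psi\rangle\ge\sum_ce(c)|\psi_c|^2$, where the local energy $e(c)$ is $\varepsilon(c)$ minus the coefficients assigned to $c$ by these inequalities. The atom number $\mathcal N$ of the star is conserved by $h_\star$, so we may choose different weights in each sector.

*Sectors $\mathcal N=3,4$.* Take $k=u(c')/u(c)$, where $u$ is symmetric in the leaves and is given in Table I. Then $e(c)=\varepsilon(c)-T(c)/u(c)$, with

$$
T(c)=m\sum_ju(c\text{ after a hop }0\to j)+\sum_jn_j\,u(c\text{ after a hop }j\to0).
$$

In every row of the table $(\varepsilon+1.17)u\ge T$, which is the required inequality.

**Table I.** All star configurations with three or four atoms, up to permutations of the leaves.

| $c$ | $\varepsilon+1.17$ | $u$ | $(\varepsilon+1.17)u$ | $T$ |
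|---|---|---|---|---|
| 3;0000 | 20.85 | 576 | 12009.6 | 12·1000 = 12000 |
| 2;1000 | 4.85 | 1000 | 4850 | 576 + 6·611 + 2·296 = 4834 |
| 1;1100 | 3.85 | 611 | 2352.35 | 2·1000 + 2·103 + 2·71 = 2348 |
| 1;2000 | 7.60 | 296 | 2249.6 | 2·1000 + 3·71 + 31 = 2244 |
| 0;1110 | 17.85 | 103 | 1838.55 | 3·611 = 1833 |
| 0;2100 | 21.60 | 71 | 1533.6 | 2·611 + 296 = 1518 |
| 0;3000 | 29.10 | 31 | 902.1 | 3·296 = 888 |
| 4;0000 | 52.41 | 146 | 7651.86 | 16·475 = 7600 |
| 3;1000 | 21.41 | 475 | 10169.75 | 146 + 9·1000 + 3·331 = 10139 |
| 2;1100 | 5.41 | 1000 | 5410 | 2·475 + 4·789 + 4·322 = 5394 |
| 2;2000 | 9.16 | 331 | 3031.96 | 2·475 + 6·322 + 2·71 = 3024 |
| 1;1110 | 4.41 | 789 | 3479.49 | 3·1000 + 172 + 3·101 = 3475 |
| 1;2100 | 8.16 | 322 | 2627.52 | 2·1000 + 331 + 2·101 + 50 + 35 = 2618 |
| 1;3000 | 15.66 | 71 | 1111.86 | 3·331 + 3·35 + 7 = 1105 |
| 0;1111 | 18.41 | 172 | 3166.52 | 4·789 = 3156 |
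| 0;2110 | 22.16 | 101 | 2238.16 | 2·789 + 2·322 = 2222 |
| 0;2200 | 25.91 | 50 | 1295.5 | 4·322 = 1288 |
| 0;3100 | 29.66 | 35 | 1038.1 | 3·322 + 71 = 1037 |
| 0;4000 | 40.91 | 7 | 286.37 | 4·71 = 284 |

*Sectors $\mathcal N\ge5$.* Take weights $k_{m,n}$ that depend only on the occupations before the hop from the center:

- $k_{1,n}=0.24$ for all $n$;
- $k_{2,0}=1$, and $k_{2,n}=0.4$ for $n\ge1$;
- for $m\ge3$, $k_{m,0}=2$, and $k_{m,n}=1$ for $n\ge1$.

Then $e(c)=A_m+\sum_j\varphi_m(n_j)$, with

$$
\varphi_m(n)=Q_n+0.56\,n-mk_{m,n}-\frac n{k_{m+1,n-1}},\qquad Q_n=1.875\,n(n-1).
$$

Terms with vanishing prefactor are omitted. The values are as follows.

| $m$ | $\varphi_m(0)$ | $\varphi_m(1)$ | $\varphi_m(n)$, $n\ge2$ | lower bound for all $n$ |
|---|---|---|---|---|
| 0 | $0$ | $0.56-25/6$ | $Q_n+(0.56-25/6)n$ | $-3.61$ |
| 1 | $-0.24$ | $-0.68$ | $Q_n-1.94n-0.24$ | $-0.68$ |
| 2 | $-2$ | $-0.74$ | $Q_n-0.44n-0.8$ | $-2+1.26n$ |
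| $\ge3$ | $-2m$ | $0.06-m$ | $Q_n-0.44n-m$ | $-2m+2n$ |

We have $A_0,\dots,A_3=15,\ 1.56,\ 3.12,\ 19.68$ and $\sum_jn_j\ge5-m$. Hence $e\ge0.56,\ -1.16,\ -1.10,\ -0.32$ for $m=0,1,2,3$, respectively. For $m\ge4$ we have $e\ge A_m-8m>0$.

*Sectors $\mathcal N\le2$.* Use the same weights, except that $k_{2,0}=1/2$. The bound for $m=0$ is unchanged. The remaining states $(1;0000)$, $(1;1000)$ and $(2;0000)$ have $e=0.60$, $-0.84$ and $-0.88$. This proves (6). ∎

A hop changes $\hat\Delta$ by only $2/L$. Let $B$ be a closed interval of positive numbers. The two parts $\pm\hat\Delta\in B$ of a state are then not coupled by $H_{\rm b}$, so we can apply (5) to each with its own sign. On states supported in $|\hat\Delta|\in B$ this gives

$$
w\ge F\ge w_B:=\min_{\Delta\in B}\left[\ell(\Delta)-g\Delta^2\right].\tag{7}
$$

In particular, the barrier at $|\hat\Delta|=1/2$ is at least

$$
b(g)=\frac{U-g}4-2.315\,\bar J .\tag{8}
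$$

States with energy below the barrier have little weight on it.

**Lemma 1.** *Let $P$ be the spectral projector of $w$ onto $(-\infty,w_2]$, where $w_2<w_B$. Let $\chi$ be a smooth function of $\hat\Delta$ supported in $|\hat\Delta|\in B$. Then $\|\chi P\|\le C/[L(w_B-w_2)]$.*

*Proof.* The hopping term is a sum of two operators of norm at most $zJN$, which shift $\hat\Delta$ by $\pm2/L$. Therefore

$$
\|[H_{\rm b},\chi]\|\le C,\qquad\|[w,\chi]\|\le C/L .\tag{9}
$$

Let $1_B$ project onto $|\hat\Delta|\in B$, and let $\bar w\ge w_B$ be the compression of $w$ to that subspace. The operator $Y=\chi P$ satisfies $\bar wY-Yw=1_B[w,\chi]P$. Hence

$$
Y=\int_0^\infty ds\;e^{-s\bar w}\,1_B[w,\chi]\,Pe^{sw},
$$

and the integrand has norm at most $(C/L)e^{-s(w_B-w_2)}$. ∎

### C. Bistability and coexistence

We now construct a homogeneous state $\Phi_0$ with $\langle\hat\Delta\rangle=0$ and a modulated state $\Phi_1$ with $\langle\hat\Delta\rangle=\Delta_1$. Their energies per site $\langle H_{\rm b}\rangle/L$ are denoted by $E_0$ and $E_1$.

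In range (B) we take the Fock states with occupations $(n_{\rm e},n_{\rm o})=(1,1)$ and $(2,0)$. They have $E_0=0$, $E_1=U/2$ and $\Delta_1=1$.

In range (A) we need correlated states. On each site choose two orthonormal states $|\mathsf0\rangle,|\mathsf1\rangle$, with Pauli operators $\sigma^{x,y,z}$ and $\sigma^z|\mathsf0\rangle=|\mathsf0\rangle$. Following Ref. [19], set

$$
|\Phi\rangle=\prod_{\langle r,r'\rangle}e^{-i\theta\sigma^x_r\sigma^y_{r'}/2}\,|\mathsf0\cdots\mathsf0\rangle,\qquad r\text{ even},\ r'\text{ odd}.
$$

Write $s=\sin\theta$, $c=\cos\theta$ and $\nu=(1-c^4)/2$. The gates commute. Conjugating a Pauli string by the circuit multiplies it by $c-is\,\sigma^x_r\sigma^y_{r'}$ for each gate with which it anticommutes. Keeping the terms that are diagonal in the basis $|\mathsf0\rangle,|\mathsf1\rangle$, we obtain for neighboring sites

$$
\langle\sigma^z_r\rangle=c^4,\qquad\langle\sigma^z_r\sigma^z_{r'}\rangle=c^6,\qquad\langle\sigma^x_r\sigma^x_{r'}\rangle=-\langle\sigma^y_r\sigma^y_{r'}\rangle=sc^3 .\tag{10}
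$$

The other one-site and bond expectation values vanish, because the state is real and invariant under $\prod_r\sigma^z_r$.

*Modulated state.* Let $|\mathsf0\rangle,|\mathsf1\rangle$ be the number states $|2\rangle,|1\rangle$ on even sites and $|0\rangle,|1\rangle$ on odd sites. The mean density is one, $\Delta_1=1-\nu$, and $E_1=U(1-\nu)/2-2\sqrt2\,sc^3J$. The choice $s=1/6$ gives $\Delta_1=2521/2592$, so that

$$
\Delta_1^2>0.9459,\qquad E_1<0.4864\,U-0.451\,J .\tag{11}
$$

*Homogeneous state.* In the number basis $n=0,1,2,3$, take on every site

$$
|\mathsf0\rangle=\frac{(99,\,296,\,97,\,14)}{\sqrt{107022}},\qquad|\mathsf1\rangle=\frac{(-66,\,1,\,62,\,16)}{\sqrt{8457}} .
$$

These vectors are orthonormal, and each has mean occupation exactly one. Their expectation values of $(n-1)^2/2$ are $0.09341$ and $0.54535$. The matrix elements of the annihilation operator are

$$
b_{00}=0.67520,\quad b_{11}=0.20573,\quad b_{01}=0.95533,\quad b_{10}=-0.59484 .
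$$

Equation (10) gives

$$
\langle b_r^\dagger b_{r'}\rangle=\left[(1-\nu)b_{00}+\nu b_{11}\right]^2+\tfrac14(b_{00}-b_{11})^2s^2c^6+b_{01}b_{10}\,sc^3 .
$$

For $s=-0.12$ we have $\nu=0.014296$, and the three terms are $0.44687$, $0.00076$ and $0.06672$. The interaction energy per site is $0.09987\,U$, and the hopping energy per site is $-4J\langle b_r^\dagger b_{r'}\rangle$. Thus

$$
E_0<0.1\,U-2.057\,J .\tag{12}
$$

All these states have mean density one and at most three atoms per site. Their correlations have finite range, so the variances of $H_{\rm b}/L$, $\hat\Delta$ and $N/L$ are $O(1/L)$.

Comparing with (8), both $E_0<b(g)$ and $E_1-g\Delta_1^2<b(g)$ hold in the coexistence windows

$$
\begin{aligned}
\text{(A)}\qquad&0.34\,U+2.68\,J\le g\le0.6\,U-1.04\,J,\\
\text{(B)}\qquad&U/3+3.09\,\bar J\le g\le U-9.27\,\bar J .
\end{aligned}\tag{13}
$$

Each window has positive width throughout its range. For example, window (A) at $U=15J$ is $7.78J\le g\le7.96J$.

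For the ground state we need a statement valid at every coupling. Define

$$
G(\Delta)=\ell(\Delta)-(1-\vartheta)E_0-\vartheta E_1,\qquad\vartheta=\Delta^2/\Delta_1^2 .
$$

For $0\le\Delta\le\Delta_1$ and all $g$, we then have

$$
\ell(\Delta)-g\Delta^2\ge\min\{E_0,\,E_1-g\Delta_1^2\}+G(\Delta).\tag{14}
$$

Our states give

$$
\begin{aligned}
\text{(A)}\quad&G\ge U(0.5\Delta-0.1-0.4086\Delta^2)+J(0.34\Delta-0.428-1.698\Delta^2),\\
\text{(B)}\quad&G=U\Delta(1-\Delta)/2+\bar J(0.34\Delta-2.485).
\end{aligned}
$$

At $\Delta=0.44$ and $0.56$, the bound in (A) exceeds $0.0408U-0.608J$ and $0.0518U-0.771J$, respectively. In (B) the two values exceed $0.1232U-2.336\bar J$. All of these are positive in their ranges. By concavity,

$$
G>0\quad\text{on }[0.44,\,0.56].\tag{15}
$$

### D. Zero-temperature transition

**Theorem 1.** *Let $\kappa=0$ and $N=L$, in range (A) or (B), and let $g\ge0$ vary in a bounded interval. There is a coupling $g_L\in(U/3,U)$ such that every ground state of $H$ satisfies*

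$$
{\rm Prob}(|\hat\Delta|>0.44)\le\frac C{L^2(g-g_L)^2}\quad\text{for }g<g_L,
$$

$$
{\rm Prob}(|\hat\Delta|<0.56)\le\frac C{L^2(g-g_L)^2}\quad\text{for }g>g_L .
$$

*Moreover, the photon density is $n_{\rm P}=\langle a^\dagger a\rangle/L=(g/\delta)\langle\hat\Delta^2\rangle+O(L^{-1/2})$.*

As $L\to\infty$, the slope $-\langle\hat\Delta^2\rangle$ of the ground-state energy per site with respect to $g$ therefore jumps by at least $0.56^2-0.44^2=0.12$. The photon density jumps by at least $0.04\,U/\delta$.

*Proof.* Let $\Psi$ be a ground state, with $w\Psi=w_*\Psi$. Let $f$ be the lowest eigenvalue of $F$ at $N=L$.

*Step 1: the photon.* Clearly $w_*\ge f$. Conversely, take the ground state of $F$ and attach to each atomic Fock component the coherent state of amplitude $\lambda D/(\delta\sqrt L)$. This multiplies the hopping matrix elements by $\exp[-2\lambda^2/(\delta^2L)]$, so that

$$
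f\le w_*\le f+C/L .\tag{16}
$$

By (3), it follows that $\langle p^2+y^2\rangle\le C/L$ in $\Psi$. Inserting $x=y+\sqrt2\lambda\hat\Delta/\delta$ gives the formula for $n_{\rm P}$.

*Step 2: fixing the atom number.* In $\Phi_0$ or $\Phi_1$, choose a set $R$ of about $L^{2/3}$ sites, half of them even. Measure the atom number outside $R$ and discard the atoms in $R$. By Chebyshev's inequality, with probability $1-O(L^{-1/3})$ we can refill $R$ with at most two atoms per site so that $N=L$. In the remaining cases, replace the whole state by the Fock state with one atom per site.

Terms of $H_{\rm b}$ and $D$ supported outside $R$ commute with the measurement. Thus $\langle H_{\rm b}\rangle/L$ and $\langle\hat\Delta\rangle$ change by $O(L^{-1/3})$. Since $\langle\hat\Delta^2\rangle\ge\langle\hat\Delta\rangle^2$,

$$
w_*\le\min\{E_0,\,E_1-g\Delta_1^2\}+O(L^{-1/3}).
$$

By (14) and (15), $w_*$ lies a fixed amount below $w_B$ for an interval $B$ slightly larger than $[0.44,0.56]$. Lemma 1 now gives

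$$
\|\chi\Psi\|\le C/L\tag{17}
$$

for a cutoff $\chi$ that equals one when $|\hat\Delta|$ is in a neighborhood of $[0.44,0.56]$.

*Step 3: the crossing.* Let $f^<$ and $f^>$ be the lowest eigenvalues of $F$ compressed to $|\hat\Delta|\le0.44$ and to $|\hat\Delta|\ge0.56$. Their difference $f^<-f^>$ is continuous in $g$ and increases at a rate of at least $0.12$.

At $g=U/3$, the homogeneous Fock state gives $f^<\le0$, while (7) with $B=[0.56,1]$ gives $f^>>0$. At $g=U$, the modulated Fock state gives $f^>\le-U/2$. Averaging the two inequalities (5) gives $f^<\ge-2.485\bar J-0.44^2U>-U/2$ at the same coupling. Hence $f^<-f^>$ has a unique zero $g_L$, which lies in $(U/3,U)$.

Let $g>g_L$, and let $\Psi^<=1^<\Psi$ be the component with $|\hat\Delta|\le0.44$. We have $(w-w_*)\Psi^<=[w,1^<]\Psi$. This commutator is bounded uniformly in $L$ and acts only on components within $2/L$ of $|\hat\Delta|=0.44$. By (17), the resulting vector has norm at most $C/L$. Using (16) and $f\le f^>$, we obtain

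$$
\left[0.12(g-g_L)-C/L\right]\|\Psi^<\|^2\le\langle\Psi^<|w-w_*|\Psi^<\rangle\le\frac CL\|\Psi^<\| .
$$

Together with (17), this proves the bound for $g>g_L$. The bound is trivial when $L(g-g_L)$ is of order one. The case $g<g_L$ follows by exchanging the two regions. ∎

Step 2 excludes any closed interval in $(0,\Delta_1)$ on which $G>0$, so the guaranteed jump grows as the hopping decreases. At $\bar J/U=0.02$ the excluded interval contains $[0.12,0.90]$. It tends to $(0,1)$ as $J/U\to0$.

## III. Out-of-equilibrium dynamics

The barrier divides the state space into three wells: $\hat\Delta<-1/2$, $|\hat\Delta|<1/2$ and $\hat\Delta>1/2$. Consider an initial state $\Psi=\Phi\otimes|\sqrt L\alpha\rangle$, whose second factor is a coherent cavity state. Suppose that in $\Phi$ the operators $H_{\rm b}/L$ and $\hat\Delta$ have fixed means $E$ and $\Delta$, with $|\Delta|\ne1/2$, and variances $O(1/L)$. Define

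$$
w_0=E-g\Delta^2+\delta\left({\rm Im}\,\alpha-\frac\kappa{2\delta}{\rm Re}\,\alpha\right)^2+\tilde\delta\left({\rm Re}\,\alpha-\frac{\lambda\Delta}{\tilde\delta}\right)^2 .\tag{18}
$$

**Theorem 2.** *Let $U\ge15\bar J$ and $\kappa\ge0$. If $w_0<b(g)$, then the exact evolution (2) satisfies, for all $t\ge0$,*

$$
{\rm Prob}_t\big(\hat\Delta\text{ lies outside its initial well}\big)\le\frac{C(1+Ut)}L .\tag{19}
$$

*In particular, for $g$ in the window (13), this holds simultaneously for $\Phi_0$, for $\Phi_1$ and for the translate of $\Phi_1$ by one site, each with $\alpha=\lambda\Delta/(\delta-i\kappa/2)$.*

The second statement follows from the first, because this value of $\alpha$ makes both squares in (18) vanish. Since the condition $w_0<b(g)$ is strict, it also holds for small displacements of the field.

In Ref. [9], switching is triggered at $\kappa=0$ by displacing the field from its stationary value by $\delta\alpha$. Theorem 2 shows that, in our parameter range, such a displacement cannot cause switching at times $Ut\ll L$ unless $\delta|\delta\alpha|^2\ge b(g)-E+g\Delta^2$.

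We set $U=1$ in the proof. The atomic space is finite dimensional, and $w$ is an oscillator with a matrix-valued linear shift. The commutators below are therefore well defined on states with finite photon-number moments, a class that the evolution preserves.

### A. Survival probability

Choose a small $\epsilon>0$ and numbers $w_0<w_1<w_2<w_B$, where $B=[\frac12-3\epsilon,\frac12+3\epsilon]$ and $|\Delta|\notin B$. We use three smooth cutoffs with values in $[0,1]$:

- $q(\hat\Delta)$ vanishes outside the initial well. It equals one inside that well, except within $\epsilon$ of $|\hat\Delta|=1/2$.
- $\chi(\hat\Delta)$ equals one within $2\epsilon$ of $|\hat\Delta|=1/2$ and is supported in $|\hat\Delta|\in B$.
- $\eta(w)$ is non-increasing on the spectrum of $w$. It equals one below $w_1$ and vanishes above $w_2$.

The operator $S=q\eta q$ satisfies $0\le S\le q^2$. Thus $\langle S\rangle_t$ is a lower bound on the probability of being in the initial well.

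The variance assumptions and the coherent initial field give $\|(w-w_0)\Psi\|^2\le C/L$. Chebyshev's inequality then bounds both $\|(1-\eta)^{1/2}\Psi\|^2$ and $\langle1-q^2\rangle_0$ by $C/L$. Since $1-S=(1-q^2)+q(1-\eta)q$ and $\|(1-q)\Psi\|^2\le\langle1-q^2\rangle_0$,

$$
\langle S\rangle_0\ge1-C/L .\tag{20}
$$

### B. Unitary evolution

Because $\eta$ commutes with $w$,

$$
L[w,S]=[H_{\rm b},q]\,\eta q+q\eta\,[H_{\rm b},q].
$$

The commutator $[H_{\rm b},q]$ is bounded, as in (9). It acts only where $q$ varies, so it equals $\chi[H_{\rm b},q]\chi$. Lemma 1 gives $\|\chi\eta\|\le C/L$, and hence

$$
\|L[w,S]\|\le C/L .\tag{21}
$$

For $\kappa=0$ we have $d\langle S\rangle/dt=\langle iL[w,S]\rangle$. Equations (20) and (21) prove Theorem 2 in this case.

## IV. Dissipative dynamics

With photon loss, $w$ is no longer conserved. We show that the loss acts on $w$ as friction, up to corrections of order $1/L$.

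In terms of the quadratures,

$$
a^\dagger Oa-\tfrac12\{a^\dagger a,O\}=\frac{iL}4\big(\{p,[x,O]\}-\{x,[p,O]\}\big)-\frac L4\big([x,[x,O]]+[p,[p,O]]\big).
$$

Combining this with (4), the Heisenberg generator of (2) is exactly $iL[w,O]+\mathcal DO$, where

$$
\mathcal DO=\frac{i\kappa L}2\{\pi,[x,O]\}-\frac{\kappa L}4\big([x,[x,O]]+[p,[p,O]]\big).\tag{22}
$$

The commutators we need are

$$
[x,w]=\frac{i\delta\pi}L,\qquad[\pi,w]=-\frac{i\tilde\delta y}L,\qquad[p,w]=\frac iL\left(\frac\kappa2\pi-\tilde\delta y\right).\tag{23}
$$

They give the exact balance equation

$$
\frac d{dt}\langle w\rangle=-\kappa\delta\langle\pi^2\rangle+\frac{\kappa\tilde\delta}{2L}.\tag{24}
$$

Since $F\ge-C$, we can choose an $L$-independent constant $C_0$ such that $M=w+C_0\ge1+(\delta\pi^2+\tilde\delta y^2)/2$. Then $\pi M^{-1/2}$ and $yM^{-1/2}$ are bounded uniformly in $L$. By (24),

$$
\langle M\rangle_t\le C(1+t/L).\tag{25}
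$$

A bound on the mean energy does not by itself exclude transfer between the wells. We also need to control the high-energy tail.

**Lemma 2.** $\mathcal D\eta(w)\ge-CM/L$.

*Proof.* Modify $\eta$ below the spectrum of $w$ so that it has compact support. Then $\eta(w)=\int ds\,\hat\eta(s)e^{isw}$, with $\hat\eta$ rapidly decreasing. We use the identity

$$
[A,e^{isw}]=i\int_0^sds'\,e^{is'w}[A,w]\,e^{i(s-s')w}.\tag{26}
$$

Apply it with $A=x$, and then with $A=\pi$ to move $\pi$ to the left. By (23),

$$
[x,\eta(w)]=\frac{i\delta}L\,\pi\,\eta'(w)+\frac R{L^2}.
$$

Here $R$ is an integral of terms $e^{is'w}\,y\,e^{i(s-s')w}$, with total weight at most $C\int ds\,s^2|\hat\eta(s)|$. Since $M$ commutes with $w$, we have $\|M^{-1/2}R\|\le C$.

Taking the adjoint gives $[x,\eta]=(i\delta/L)\eta'\pi-R^\dagger/L^2$. We use one form in each term of the anticommutator and find

$$
\frac{i\kappa L}2\{\pi,[x,\eta]\}=-\kappa\delta\,\pi\eta'(w)\pi+\frac{i\kappa}{2L}\left(R\pi-\pi R^\dagger\right).
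$$

The first term is non-negative because $\eta'\le0$ on the spectrum. The second is at least $-CM/L$.

For $A=x$ or $p$, applying (26) twice writes $[A,[A,e^{isw}]]$ as a sum of two kinds of terms. One contains $[A,[A,w]]$, which is a number of order $L^{-2}$. The other contains two factors $[A,w]$, each of which is $1/L$ times a linear combination of $\pi$ and $y$. Therefore

$$
\left\|M^{-1/2}\,[A,[A,e^{isw}]]\,M^{-1/2}\right\|\le C(|s|+s^2)/L^2 .
$$

After integration against $\hat\eta$, the double commutators in (22) also contribute at least $-CM/L$. ∎

We can now finish the proof of Theorem 2. The cutoff $q$ commutes with $x$ and $p$, so

$$
\mathcal DS=q(\mathcal D\eta)q\ge-C\,qMq/L .
$$

It also commutes with every term of $M$ except the hopping energy per site, which is bounded. Hence $qMq\le M+C$. With (21) and (25), this gives

$$
\frac d{dt}\langle S\rangle_t\ge-\frac CL\left(1+\frac tL\right).
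$$

Integrating from (20) proves (19) for $t\le L$. For $t>L$ the bound is trivial once $C\ge1$. ∎

The wells can be distinguished in the cavity output. The amplitude $\alpha(t)=\langle a\rangle_t/\sqrt L$ obeys exactly

$$
\dot\alpha=-(i\delta+\kappa/2)\alpha+i\lambda\langle\hat\Delta\rangle_t .
$$

Its average over a time $1\ll t\ll L$ is therefore $\lambda/(\delta-i\kappa/2)$ times the averaged imbalance, up to a vanishing error. In this limit its modulus is at least $\lambda/(2\sqrt{\delta^2+\kappa^2/4})$ in the outer wells, and at most this value in the central well.

The loss rate enters the window (13) only through $g$. In terms of $\lambda$, both edges and the width are multiplied by $\sqrt{1+\kappa^2/4\delta^2}$. The guaranteed window thus moves to stronger coupling, as the mean-field window does in Ref. [9], and no finite loss rate closes it. As an example, take the square lattice with $\delta=U$ and $\kappa=1.08\,U$. Bistability then holds for $0.742\le\lambda/U\le0.965$ at $J/U=0.03$, and for $0.819\le\lambda/U\le0.827$ at $J/U=1/15$.

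## V. Conclusion

We have proved that the Dicke-Bose-Hubbard model at unit filling has an extensive energy barrier at imbalance $1/2$. This holds for $U\ge15J$ on the square lattice and for $U\ge19zJ/4$ on every hypercubic lattice with $z\ge4$. The barrier forces a jump of the ground-state imbalance and photon density. In the windows (13), it also keeps three macroscopically distinct states apart under the exact Lindblad evolution, for times at least proportional to $L$. Within this range, fluctuations remove neither the discontinuity nor the bistability predicted in Ref. [9].

Three questions remain open.

1. Our square-lattice range ends at $J/U=1/15$, below the mean-field endpoint $0.105$. It does not include the values $0.075$ to $0.09$ used for the dynamics in Ref. [9]. The windows (13) are sufficient conditions, not spinodal lines.
2. The wells are identified by their imbalance alone. We do not exclude a weak modulation of the lower branch before the jump, and we do not determine which branches are superfluid.
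3. Theorem 2 does not describe the limit $t\to\infty$ at fixed $L$. At times of order $L$ the heating term in (24) can become significant, and the mechanisms of Refs. [13,14] are expected to take over.
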